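\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\gate}[1]{\textsc{#1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Programmable phase-shift networks with four phases per CNOT gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best known circuits for a general controlled phase shift (diagonal
unitary) on $N$ qubits contain $2^N-2$ \gate{cnot} gates. We prove that a
single network with $(1/4+o(1))2^N$ \gate{cnot} gates and depth
$(1/2+o(1))2^N/N$ realizes all these operations exactly. It uses only
nearest-neighbor coupling on a chain, needs no ancillas, and is programmed
by its one-qubit gates. Both constants are optimal, even for arbitrary
coupling. We also determine the optimal constants for every other
entangling two-qubit gate. The phases are stored in noncommuting operations
and read out by an exact routine that calls these operations many times,
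at asymptotically the cost of one call.
\end{abstract}

\maketitle

Controlled phase shifts
\begin{equation}
U_{\vec\theta}:\ |\mathbf x\rangle\longmapsto
e^{-i\theta_{\mathbf x}}|\mathbf x\rangle ,\qquad \mathbf x\in\{0,1\}^N,
\end{equation}
are a basic way of loading a function into a quantum computer. Schuch and
Siewert~\cite{ss} showed that one fixed nearest-neighbor network realizes
all of them, with $\vec\theta$ entering only through one-qubit rotations.
Their network computes every parity of the input bits and applies a $z$
rotation to it. They noted that parallel execution could bring the running
time to $O(2^N/N)$, and left open how much more can be gained.

The best later constructions keep this principle. With arbitrary coupling,
$2^N-2$ \gate{cnot} gates suffice~\cite{bm}. This count is optimal for
circuits of \gate{cnot} gates and $z$ rotations~\cite{tul}, and for $N=3$
it is optimal with arbitrary one-qubit gates~\cite{sm}. About $2^N$ gates
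have been believed necessary in general~\cite{tucci}, and current synthesis
methods still pay one \gate{cnot} per phase~\cite{kott,kang}. Depth
$O(2^N/N)$ without ancillas was obtained by Sun {\em et al.}~\cite{sun},
and on a chain by Yuan {\em et al.}~\cite{yaz}. The recent construction of
Xu {\em et al.}~\cite{xu} has \gate{cnot} depth asymptotically between about
$3.4$ and $4.8$ times $2^N/N$ before routing. Parameter counting, however,
excludes only counts below about $2^N/4$ and depths below about
$2^{N-1}/N$.

Here we close these gaps, for any native two-qubit gate. Let $G$ be an
entangling gate, that is, one which is not equivalent to the identity or to
\gate{swap} under one-qubit gates. Call a two-qubit Hermitian operator
{\em one-body} or {\em two-body} if it is a combination of Pauli strings of
weight one or two, respectively. Let $\kappa$ be the rank of the linear map
that sends a one-body operator $A$ to the two-body part of $GAG^\dagger$.
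Thus $\kappa=4$ for \gate{cnot}. The same value holds for the product of
\gate{cnot} and \gate{swap}, which is the natural gate for the $XY$ coupling
of Ref.~\cite{ss}. We also allow the model in which every two-qubit gate is
freely programmable, and set $\kappa=9$ for it.

A {\em network} on a chain is a fixed sequence of layers of two-qubit gates
on disjoint neighboring pairs, with programmable one-qubit gates before and
after each layer. Its {\em depth} is the number of layers. It {\em realizes}
a set of operations if each of them is obtained exactly by some setting of
the programmable gates. Our result consists of two statements.
\begin{itemize}
\item[\textbf{[T1]}] There is a network on a chain of $N$ qubits, without
ancillas, that realizes all $U_{\vec\theta}$ and has
\begin{equation}
\text{depth}\le\Big(\frac2\kappa+o(1)\Big)\frac{2^N}{N},\qquad
\text{number of two-qubit gates}\le\Big(\frac1\kappa+o(1)\Big)2^N .
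\label{main}
\end{equation}
\item[\textbf{[T2]}] For almost every $\vec\theta$, any unitary circuit for
$U_{\vec\theta}$ has at least $(2^N-3N-1)/\kappa$ two-qubit gates. This holds
even with arbitrary coupling, ancillas, and a layout that depends on
$\vec\theta$. Without ancillas, the depth is at least $2/N$ times this
number.
\end{itemize}

The new part is [T1]. Statement [T2] is the usual parameter
count~\cite{smb}, and we dispose of it first. Fix a layout with $s$
two-qubit gates, and consider the map from its settings to the channel on
the $N$ qubits, with the ancillas discarded. Go through the gates in time
order. Up to a space of dimension $\kappa$, the infinitesimal variations at
the input of a gate (and of the gate itself, if it is programmable) equal
one-body variations at its output. These are passed on to later gates. At
the end, only $3N$ one-body variations affect the channel. The derivative
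therefore has rank at most $\kappa s+3N$ everywhere, and the image, a
semialgebraic set, has at most this dimension. The channels of the
$U_{\vec\theta}$ form a torus of dimension $2^N-1$, and there are countably
many layouts. This gives the gate count. The depth bound follows because a
layer on $N$ qubits has at most $N/2$ gates.

\medskip

To attain this bound we must use almost all parameters of the one-qubit
gates. These parameters generate noncommuting rotations, while the result
has to be exactly diagonal. We will therefore store the phases in one form
and deliver them in another, and we need a measure of cost that follows
such conversions.

Let $\Omega$ be a nonempty set of $k$-qubit unitaries and let
$Y\subseteq\{0,1\}^c$, where $c\ge0$. A {\em multiplexor} for $\Omega$ acts
on $c$ control qubits, $p$ address qubits and $k$ target qubits by
\begin{equation}
|y\rangle|a\rangle|\psi\rangle\longmapsto
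\begin{cases}|y\rangle|a\rangle\,g_a|\psi\rangle,&y\in Y,\\
|y\rangle|a\rangle|\psi\rangle,&y\notin Y,\end{cases}
\label{mux}
\end{equation}
where the $2^p$ operations $g_a\in\Omega$ are arbitrary. The {\em area} of a
network is half its depth times its number of qubits. Let $A_p(\Omega,Y)$ be
the least area of a network on $c+p+k$ qubits that realizes all the
operations~(\ref{mux}). The {\em price} of $\Omega$ is
\begin{equation}
\rho(\Omega)=\sup_{c,Y}\ \limsup_{p\to\infty}\ 2^{-p}A_p(\Omega,Y).
\end{equation}

We use some standard facts. A \gate{cnot} is an exact product of a bounded
number of gates $G$ and one-qubit gates~\cite{bremner}. A {\em two-level
gate} acts nontrivially only on the span of two specified basis states. On
$n$ qubits it has an ancilla-free circuit of $O(n^2)$ gates whose layout
does not depend on its $2\times2$ matrix~\cite{barenco}. Hence a two-level
gate on any subset of a chain has depth polynomial in the length of the
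chain. By Givens elimination, every $n$-qubit unitary is a product of at most
$4^n$ two-level gates at fixed positions, and every state is mapped to
$|\mathbf 0\rangle=|0\ldots0\rangle$ by at most $2^n$ two-level gates.
Reordering the qubits has polynomial depth and does not affect the price.
All constants below may depend on $G$.

The price increases with the set $\Omega$ and obeys four rules.
\begin{itemize}
\item[\textbf{[P1]}] A set with one element has price zero, and
$\rho(\Omega\Omega')\le\rho(\Omega)+\rho(\Omega')$. In particular, the price
is unchanged by multiplication with fixed unitaries.
\item[\textbf{[P2]}] $\rho(\Omega\oplus\openone)=\rho(\Omega)$ and
$\rho(\Omega\otimes\openone_m)\le\rho(\Omega)$.
\item[\textbf{[P3]}] The set
$\Omega^{\oplus m}=\{g_1\oplus\cdots\oplus g_m:\ g_i\in\Omega\}$ has price at
least $m\rho(\Omega)$.
\item[\textbf{[P4]}] There is a constant $C$ with the following property.
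If $k\ge C$, every member of $\Omega$ fixes $|\mathbf 0\rangle$, and a
$k$-qubit network of depth $T$ realizes $\Omega$, then
$\rho(\Omega)\le(1+C/k)\,k\,(T+k^C)/2$.
\end{itemize}
Rule [P1] follows by concatenating networks, since a fixed controlled
operation has depth polynomial in $p$.

For [P2], first let the identity block double the dimension. It then amounts
to one more control qubit, so $\rho(\Omega\oplus\openone)\le\rho(\Omega)$.
Conversely, two multiplexors for $\Omega\oplus\openone$ with $p$ address
qubits, enabled on opposite values of that qubit, give one for $\Omega$ with
$p+1$ address qubits. We may thus define the price in any dimension by padding
to a power of two, and the first part of [P2] holds in general. Up to
padding and a change of basis, $g\otimes\openone_m$ is $g$ controlled on a set
of $m$ strings. This gives the second part.

Rule [P4] is proved below. After padding, it shows that every price is
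finite. For [P3], the definition gives
$\rho(\Omega^{\oplus 2^j})=2^j\rho(\Omega)$. Split the $2^j$ summands into
groups of $m$ and a remainder of fewer than $m$. Rules [P1] and [P2] give
$2^j\rho(\Omega)\le(2^j/m)\rho(\Omega^{\oplus m})+m\rho(\Omega)$, and we let
$j\to\infty$.

\medskip

We can now describe the method. A {\em routine} for $f\in U(D)$ is a
function
\begin{equation}
R(f)=W_0\,\pi_1(f)\,W_1\,\pi_2(f^{-1})\,W_2\cdots
\pi_r\big(f^{(-1)^{r-1}}\big)\,W_r,\qquad
\pi_j(f)=(f\otimes\openone_{m_j})\oplus\openone ,
\label{routine}
\end{equation}
where the $W_j$ are fixed unitaries of some finite dimension. Since $m_j=0$
is allowed, the alternation of $f$ and $f^{-1}$ is no restriction. Products,
inverses, direct sums and tensor products of routines are routines. The
construction rests on three statements.
\begin{itemize}
\item[\textbf{[S1]}] {\em Storage.} For every $\varepsilon>0$ and all
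sufficiently large $D$, some neighborhood $\mathcal O$ of the identity in
$SU(D)$ has $\rho(\mathcal O)\le(1/\kappa+\varepsilon)D^2$.
\item[\textbf{[S2]}] {\em Reuse.} For every routine $R$ and every
$\varepsilon>0$ there are finitely many group words $g_t(f_1,\ldots,f_M)$
with the following property. If $\mathcal F,\mathcal O\subseteq U(D)$ and all
$g_t$ map $\mathcal F^M$ into $\mathcal O$, then
$\rho(R(\mathcal F))\le(1+\varepsilon)\rho(\mathcal O)$.
\item[\textbf{[S3]}] {\em Readout.} Let $P_1,\ldots,P_m$ be polynomials in
the entries of $f$ and their complex conjugates. There is a routine with
\[
R(f)=\bigoplus_{j=1}^m
\operatorname{diag}\big(P_j(f),\overline{P_j(f)}\big)\oplus\openone
\]
for every $f\in U(D)$ at which $|P_1(f)|=\cdots=|P_m(f)|=1$.
\end{itemize}

Let us derive [T1] from them. Write $\mathcal Z$ for the group of $z$
rotations $\operatorname{diag}(e^{i\phi},e^{-i\phi})$. Let
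$\mathcal Z_\delta$ be the subset with $|\phi|<\delta$, and let
$\mathcal Z^{(q)}$ be the subgroup in which $\phi$ is a multiple of $2\pi/q$.

Take $D$ and $\mathcal O$ from [S1], and put $m=D^2-D-1$. List the real and
imaginary parts of the entries of $f$ above the diagonal as
$x_0,x_1,\ldots,x_m$. They define a submersion $SU(D)\to\mathbb R^{m+1}$ at the
identity, where they all vanish. For small $\phi_1,\ldots,\phi_m$ we can
therefore choose $f\in SU(D)$, tending to the identity as $\vec\phi\to0$, with
\begin{equation}
x_j=\tan\frac{\phi_j}2\quad(1\le j\le m),\qquad
1+x_0=\prod_{l=1}^m\frac1{1+x_l^2}.
\end{equation}
At this $f$ we have
\begin{equation}
P_j(f):=(1+x_0)(1+ix_j)^2\prod_{l\ne0,j}(1+x_l^2)
=\frac{1+ix_j}{1-ix_j}=e^{i\phi_j}.
\label{phases}
\end{equation}
Thus one spare coordinate turns all $m$ phases into polynomials. Apply [S3]
to these polynomials, and [S2] to the resulting routine. Let $\mathcal F$
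consist of the chosen $f$ with $\max_j|\phi_j|<\delta$. For small enough
$\delta$, the finitely many words of [S2] map $\mathcal F^M$ into $\mathcal O$.
Since $R(\mathcal F)=\mathcal Z_\delta^{\oplus m}\oplus\openone$, rules [P2]
and [P3] yield
\begin{equation}
\rho(\mathcal Z_\delta)\le(1+\varepsilon)\Big(\frac1\kappa+\varepsilon\Big)
\frac{D^2}{D^2-D-1}.
\label{fine}
\end{equation}

Large angles cost nothing more, because many coarse angles fit into one
continuous parameter. Fix integers $q\ge2$ and $m\ge1$. Take
$\mathcal O=U(1)$, and let $\mathcal F$ be the group of $q^m$-th roots of
unity. By interpolation there are polynomials with
$P_j(e^{2\pi i\nu/q^m})=e^{2\pi i\nu_j/q}$, where $\nu_1,\ldots,\nu_m$ are
the base-$q$ digits of $\nu\in\{0,\ldots,q^m-1\}$. The same argument gives
$m\rho(\mathcal Z^{(q)})\le2\rho(U(1))$. As $m$ is arbitrary and prices are
finite,
\begin{equation}
\rho(\mathcal Z^{(q)})=0 .
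\label{coarse}
\end{equation}
For $q>\pi/\delta$ we have $\mathcal Z=\mathcal Z^{(q)}\mathcal Z_\delta$, so
$\rho(\mathcal Z)$ also satisfies the bound~(\ref{fine}). Letting
$D\to\infty$ and then $\varepsilon\to0$, we obtain
$\rho(\mathcal Z)\le1/\kappa$.

Now split each pair $\theta_{a0},\theta_{a1}$ into its mean and half its
difference. This writes $U_{\vec\theta}$ as a multiplexor for $\mathcal Z$ on
$N$ qubits times a controlled phase shift on the first $N-1$
qubits~\cite{bm}. Repeat the splitting, and absorb the final global phase into
a one-qubit gate. The multiplexor on the first $n$ qubits has area at most
$(1/\kappa+o(1))2^{n-1}$, and hence depth at most $(1/\kappa+o(1))2^n/n$. The
sum over $n\le N$ is the depth in Eq.~(\ref{main}). Multiplying by $N/2$ gives
the gate count. This proves [T1] once [P4], [S1], [S2] and [S3] are
established.

\medskip

We begin with the reuse statement [S2]. Its simplest instance uses the three
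words
\[
g_1=f_1,\qquad g_2=f_1^{-1}f_2,\qquad g_3=f_2^{-1}.
\]
Grouped as $(g_1)(g_2g_3)$, they supply $f_1$ and then $f_1^{-1}$. Grouped as
$(g_1g_2)(g_3)$, they supply $f_2$ and then $f_2^{-1}$. In the same way, $M+1$
words supply two calls for each of $M$ items. This is the telescoping trick of
Uhlig's mass production theorem~\cite{uhlig}, which Kretschmer~\cite{kret}
adapted to quantum circuits. Their recursion produces parallel calls to
commuting data. We need many {\em consecutive} calls to noncommuting data. We
obtain them by a different recursion, whose double induction resembles the
construction of long Davenport--Schinzel sequences~\cite{hs}.

Consider a sequence $g_1,\ldots,g_L$ in the free group on the {\em items}
$f_1,\ldots,f_M$. For a set $I$ of positions, let $g(I)$ be the product of the
$g_t$, $t\in I$, in increasing order of $t$. Write $I<I'$ if
$\max I<\min I'$. The sequence is an {\em $r$-scheme} if each item $f_i$ has
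nonempty sets
\begin{equation}
I_{i1}<I_{i2}<\cdots<I_{ir},\qquad g(I_{ij})=f_i^{(-1)^{j-1}},
\label{scheme}
\end{equation}
and the $M$ positions $\min I_{ir}$, called {\em heads}, are distinct. We claim
that for each $r$ there are $r$-schemes with $L/M$ arbitrarily close to one.

For $r=1$, take $L=M=1$. Suppose that $\mathsf A$ is an $r$-scheme with $M$
items and length $L$. For $K=0,1,2,\ldots$ we construct an $(r+1)$-scheme
$\mathsf B_K$ with
\begin{equation}
KM^K\ \text{items},\qquad\text{length}\ KM^{K-1}L+M^K .
\label{counts}
\end{equation}
It will also have $M^K$ distinguished positions, called {\em anchors}. No
anchor is a head, and each anchor $t$ is the least element of a set $Z_t$ with
$g(Z_t)=1$. The scheme $\mathsf B_0$ has no items and consists of the single
entry $1$, whose position is an anchor. We pass from $\mathsf B_K$ to
$\mathsf B_{K+1}$ in three steps.
\begin{itemize}
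\item[(i)] Interleave $M$ copies of $\mathsf B_K$ with disjoint items. Position
$t$ becomes the consecutive positions $(t,1),\ldots,(t,M)$.
\item[(ii)] For each anchor $t$, insert a copy $\mathsf A_t$ of $\mathsf A$,
with new items, immediately before $(t,1)$. Let $J_{ti}$ be the last set of
its $i$-th item, and put $w_{ti}=g(J_{ti})$.
\item[(iii)] For each anchor $t$ and each $i$, multiply the entry at $(t,i)$
on the left by $w_{ti}^{-1}$.
\end{itemize}
A set $I$ of positions of $\mathsf B_K$ has, in copy $i$, the lift
\[
I^{(i)}=\{(t,i):t\in I\}\ \cup\bigcup_{\text{anchors }t\in I}J_{ti}.
\]
The factors $w_{ti}$ cancel, so lifting preserves products. It also preserves
the relation $I<I'$. Hence the old items keep property~(\ref{scheme}). Their
heads are the positions $(t,i)$ with $t$ an old head, since no old head is an
anchor.

The $i$-th item of $\mathsf A_t$ already has $r$ sets. As its $(r+1)$-st set
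take $Z_t^{(i)}\setminus J_{ti}$. This set begins at $(t,i)$, after all of
$\mathsf A_t$, and its product is $w_{ti}^{-1}$, as required. All heads are
distinct, and none lies in an inserted copy of $\mathsf A$. The new anchors are
the positions $\min J_{ti}$, with the sets $Z_t^{(i)}$. They are distinct
because the heads of $\mathsf A$ are distinct. They lie in the inserted
copies, so they are not heads of $\mathsf B_{K+1}$. Counting $M$ copies of
$\mathsf B_K$ and $M^K$ copies of $\mathsf A$ gives Eq.~(\ref{counts}) for
$K+1$. The ratio of length to items in $\mathsf B_K$ is $L/M+1/K$, and the
claim follows by induction on $r$.

Given the routine~(\ref{routine}), choose an $r$-scheme with
$L\le(1+\varepsilon)M$. Equation~(\ref{scheme}) gives the matrix identity
\begin{equation}
\bigoplus_{i=1}^MR(f_i)=C_0\,Q_1\,C_1\,Q_2\,C_2\cdots Q_L\,C_L .
\end{equation}
Here $Q_t$ acts on the $i$-th summand as $\pi_j(g_t)$ if $t\in I_{ij}$ for
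some $j$, and trivially otherwise. The fixed unitary $C_t$ acts on that
summand as $W_j$ if $t=\max I_{ij}$ for some $j$, and trivially otherwise;
$C_0$ acts as $W_0$ on every summand. Up to a fixed change of basis, each
$Q_t$ has the form $(g_t\otimes\openone)\oplus\openone$. Rules [P1]--[P3] give
$M\rho(R(\mathcal F))\le L\rho(\mathcal O)$, which is [S2].

\medskip

The readout [S3] combines block encoding~\cite{gslw} with exact amplitude
amplification~\cite{bhmt}. By taking direct sums, it suffices to treat one
polynomial $P$, of degree at most $s$. Every monomial of degree at most $s$ is
an entry of the routine $\Lambda(f)=(1\oplus f\oplus f^{-1})^{\otimes s}$.
Hence $P(f)=\langle u|\Lambda(f)\otimes\openone|v\rangle$ for fixed vectors
$u,v$. Put $\beta=\pi/(4h+2)$, with the integer $h$ so large that
$\sqrt{\sin\beta}\,u$ and $\sqrt{\sin\beta}\,v$ have norm at most one. Add two
dimensions on which the routine acts trivially, and use one for each of these
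vectors to complete it to a unit vector. After multiplication by fixed
unitaries, we have a routine $U$ with
$\langle0|U(f)|0\rangle=P(f)\sin\beta$.

If $|P(f)|=1$, then
$U|0\rangle=P\sin\beta\,|0\rangle+\cos\beta\,|\chi\rangle$ for a unit vector
$\chi$ orthogonal to $|0\rangle$. Let $J=\openone-2|0\rangle\langle0|$. The
operator $-UJU^{-1}J$ rotates the plane of $|\chi\rangle$ and $P|0\rangle$
through the angle $2\beta$. Since $(2h+1)\beta=\pi/2$, the routine
$V=(-UJU^{-1}J)^hU$ satisfies $V|0\rangle=P|0\rangle$.

It remains to cancel the action of $V$ on the orthogonal complement of
$|0\rangle$, which is invariant. Add a basis state $|*\rangle$ fixed by $V$,
and let $X$ exchange $|0\rangle$ and $|*\rangle$. Then $VXV^{-1}X$ multiplies
$|0\rangle$ by $P$ and $|*\rangle$ by $\overline P$, and it fixes every vector
orthogonal to both. This proves [S3].

\medskip

Next we prove [P4], which supplies the parallelism and avoids ancillas. Part
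of the address register will serve as workspace on the branches where it is
known to be zero, as with conditionally clean ancillas~\cite{kg}. The proof
is a recursion on the length of the chain, with the following step.

Suppose that a network of depth $T$ on $n$ qubits, with $n$ large, realizes a
set $\Gamma$ whose members fix $|\mathbf 0\rangle$. Let $n^2\le n'\le n^4$ and
$2^c\le n'$. We claim that the multiplexors for $\Gamma$ with $n'-n$ address
qubits and any fixed $Y\subseteq\{0,1\}^c$ are realized in depth
\begin{equation}
T'\le\Big(\frac{2^{n'-n}}B+4^n\Big)\big(T+n^{C_1}\big),\qquad
B=\lfloor n'/n\rfloor-5,
\label{step}
\end{equation}
where $C_1$ is a constant.

Ignore the control qubits at first. Divide the address register into $B$
blocks of $n$ consecutive qubits and a {\em label} of at least $4n$ qubits. In
one {\em round} we serve $4^nB$ addresses. Their operations are written
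$g_{bs}\in\Gamma$, with $1\le b\le B$ and $1\le s\le4^n$. The last round may
use fewer blocks; note that $4^n$ divides the number of addresses.

Choose distinct addresses $h_{bs}$ ({\em homes}) and $d_b$ ({\em docks}) in
which all blocks are zero. There are enough labels, since
$(4^n+1)B\le2^{4n}$. At the start of the round, move the addresses to be
served to the homes, using at most $4^nB$ transpositions. Undo this
permutation at the end. In between we use three operations.
\begin{itemize}
\item[(i)] $F$ swaps the target register with block $b$ whenever the label is
that of $d_b$. Thus $F^2=\openone$.
\item[(ii)] $X_s$ transposes the addresses $h_{bs}$ and $d_b$, for every $b$.
\item[(iii)] $U_s=\bigotimes_b g_{bs}$ runs the given network on all blocks in
parallel.
\end{itemize}
The first two consist of polynomially many two-level gates on subsets of the
chain. Let $\mathcal K$ be the subspace in which the address is a home or a
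dock. Because the $g_{bs}$ fix $|\mathbf 0\rangle$, the operation $FU_sF$ is
trivial at every home and applies $g_{bs}$ to the target at the dock $d_b$. In
particular, it preserves $\mathcal K$ and hence $\mathcal K^\perp$. It follows
that
\[
X_s\,FU_sF\,X_s
\]
applies $g_{bs}$ at the home $h_{bs}$, is trivial at all other homes and at the
docks, and agrees with $FU_sF$ on $\mathcal K^\perp$.

Apply these operations for $s=1,\ldots,4^n$. Every home has now received its
operation. On $\mathcal K^\perp$ we have applied $F(\bigotimes_bv_b)F$, where
$v_b=g_{b,4^n}\cdots g_{b,1}$ fixes $|\mathbf 0\rangle$. Next apply
$F(\bigotimes_bv_b^{-1})F$. This restores $\mathcal K^\perp$, leaves the homes
alone, and applies $v_b^{-1}$ at the dock $d_b$. Finally, for each $b$, apply
$v_b$ to the target conditioned on the address $d_b$. The round now acts
correctly on the entire Hilbert space. We implement both corrections by Givens
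elimination, at total depth $4^n$ times a polynomial in $n$.

If the $X_s$ and the final corrections at the docks are omitted, the round is
the identity. To include the control qubits, it therefore suffices to
condition these gates on $y\in Y$. This costs a further polynomial factor on
them, since $|Y|\le n'$. A round has depth at most $4^n(T+n^{C_1})$, and its
layout does not depend on the $g_{bs}$. There are at most
$2^{n'-n}/(4^nB)+1$ rounds, which proves Eq.~(\ref{step}).

Apply this step with $\Gamma$ the set of uncontrolled $n$-qubit multiplexors for
$\Omega$, all of which fix $|\mathbf 0\rangle$. A multiplexor for $\Gamma$ is
then a larger multiplexor for $\Omega$. The areas per address of $\Omega$ are
$\alpha=\frac12nT\,2^{k-n}$ before the step and
$\alpha'=\frac12(n'+c)T'\,2^{k-n'}$ after it. They satisfy
\begin{equation}
\alpha'\le\frac{n'+c}{nB}\big(1+B\,2^{3n-n'}\big)
\big(\alpha+n^{C_1+1}2^{k-n}\big)
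\le\big(1+O(1/n)\big)\big(\alpha+n^{C_1+1}2^{k-n}\big).
\end{equation}
Every large length $p+k$ is reached through the lengths $k,k^2,k^4,\ldots$,
with $c=0$, followed by one last step with $n^2\le p+k<n^4$ that introduces the
controls. The factors $1+O(1/n)$ multiply to $1+O(1/k)$, and the additive terms
sum to $O(k^{C_1+1})$. Initially $\alpha=kT/2$, so [P4] follows.

\medskip

The last task is the storage statement [S1]. We first find a network on a
large number $k$ of qubits in which nearly every gate contributes $\kappa$
independent parameters. As in Ref.~\cite{haf}, we count parameters through the
rank of a derivative at a convenient setting.

Up to one-qubit gates, $G=\exp(i\sum_\mu a_\mu\,\sigma_\mu\otimes\sigma_\mu)$,
with $\mu=x,y,z$~\cite{kc}. Writing $c_\mu=\cos2a_\mu$ and
$s_\mu=\sin2a_\mu$, one finds
\begin{equation}
G(\sigma_x\otimes\openone)G^\dagger=c_yc_z\,\sigma_x\otimes\openone
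+s_yc_z\,\sigma_z\otimes\sigma_y-c_ys_z\,\sigma_y\otimes\sigma_z
+s_ys_z\,\openone\otimes\sigma_x ,
\label{conj}
\end{equation}
and the cyclic permutations of this identity. We will choose a gate $G_0$
equivalent to $G$, a $\kappa$-dimensional space $\mathcal S$ of traceless
Hermitian {\em sources}, and a set of {\em visible} Pauli matrices. The visible
part of a two-qubit operator is the sum of its Pauli terms whose second factor
is visible. We require two properties.
\begin{itemize}
\item[(a)] For $0\ne A\in\mathcal S$, the operator $G_0AG_0^\dagger$ has a
visible term of weight two.
\item[(b)] The visible parts of $G_0(\sigma\otimes\openone)G_0^\dagger$ are
linearly independent for the visible $\sigma$. They vanish for the other
$\sigma\in\{\openone,\sigma_x,\sigma_y,\sigma_z\}$.
\end{itemize}

If at most one $s_\mu$ vanishes, take $G_0=G$ and declare
$\sigma_x,\sigma_y,\sigma_z$ visible. Let $\mathcal S$ be a complement of the
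kernel of the map that defines $\kappa$. Then (a) holds by definition.
Property (b) holds because the three visible parts given by Eq.~(\ref{conj})
are nonzero and involve disjoint sets of Pauli strings. For freely
programmable gates, use the same visible matrices, take $G_0=\gate{swap}$, and
let $\mathcal S$ be the nine-dimensional space of two-body operators.

In the remaining case, $G$ is equivalent to
$\exp(ia\,\sigma_z\otimes\sigma_z)$ with $\sin2a\ne0$, and $\kappa=4$. Take
$G_0=(\openone\otimes u)\exp(ia\,\sigma_z\otimes\sigma_z)$, where
$u(\sigma_x+\sigma_z)u^\dagger=\sqrt2\,\sigma_z$. Declare $\sigma_x,\sigma_y$
visible, and let $\mathcal S$ be spanned by these two matrices on either qubit.
Before $u$ acts, a nonzero source produces a two-body part
$\xi\otimes\sigma_z+\sigma_z\otimes\eta$, where
$\xi,\eta\in\operatorname{span}(\sigma_x,\sigma_y)$ are not both zero. If (a)
failed, this would equal $w\otimes(\sigma_x+\sigma_z)$ for some $w$. Comparing
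second factors gives $w=\xi$ and $w\propto\sigma_z$. Hence $w=0$ and
$\xi=\eta=0$, a contradiction. For (b), note that $u\sigma_zu^\dagger$ has a
nonzero component $\zeta$ in $\operatorname{span}(\sigma_x,\sigma_y)$. The
visible parts for $\sigma_x$ and $\sigma_y$ are nonzero multiples of
$\sigma_y\otimes\zeta$ and $\sigma_x\otimes\zeta$, while
$\sigma_z\otimes\openone$ commutes with $G_0$.

A {\em run} consists of $\ell=\lceil\sqrt k\,\rceil$ layers. Layer $t$ applies
$G_0$ to the pairs $(j,j+1)$ with $j\equiv t\pmod2$. For $j\le k-\ell$, replace
$G_0$ by $G_0e^{iA_{jt}}$ with $A_{jt}\in\mathcal S$; this is an allowed
setting of the network. A run has $e_0=(1+o(1))\kappa k\ell/2$ parameters. Up
to multiplication by a fixed unitary, its derivative at zero sends $(A_{jt})$
to the sum of the sources, each propagated to the end of the run by
conjugation. We claim that this map is injective.

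Say that an operator has a {\em front at $j$} if it is trivial to the right of
qubit $j$ and has a Pauli term that is visible at $j$ and nontrivial somewhere
to the left of $j$. Among the nonzero sources, take those with the largest
value of $j-t$, and among these the earliest, $A_{jt}$. Just after layer $t$,
all other sources inserted so far are supported to the left of qubit $j$. By
(a), the accumulated sum has a front at $j+1$.

This front advances by one qubit in each later layer. Indeed, suppose that the
sum is $\sum_\sigma O_\sigma\otimes\sigma$, with a front at $j$, just before the
gate on $(j,j+1)$. By the maximality of $j-t$, each new source lies on this
gate or entirely to the left of $j$. After the layer, consider the terms that
are nontrivial to the left of $j$ and visible at $j+1$. The new sources
contribute none of them, so they add up to
\[
\sum_{\sigma\ \text{visible}}WO'_\sigma W^\dagger\otimes
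\big[\text{visible part of }G_0(\sigma\otimes\openone)G_0^\dagger\big].
\]
Here $W$ is the part of the layer to the left of $j$, and $O'_\sigma$ is the
traceless part of $O_\sigma$. Some $O'_\sigma$ in this sum is nonzero, so the
sum is nonzero by (b). Because sources were placed only at $j\le k-\ell$, the
front stays inside the chain until the run ends. This proves injectivity.

Now concatenate $3^k$ runs. Cut the chain into intervals of between $b$ and
$2b$ qubits, where $b=\lceil\log^2k\rceil$. After each run, apply independent
uniformly random Clifford operations to these intervals. After every $k^4$-th
run, apply instead a uniformly random Clifford operation to the whole chain.
A Clifford operation on $b$ qubits needs $O(b^2)$ gates~\cite{ag}, hence depth
$O(b^3)$ on a chain. The total depth is therefore $T=(1+o(1))3^k\ell$.

Use the inner product $\langle A,A'\rangle=2^{-k}\tr(AA')$ on traceless
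Hermitian operators, and write $A_P$ for the Pauli coefficients. Let $W$ be one
of the inserted random operations. It maps any nonidentity Pauli string to a
given string, up to sign, with probability at most $1/(4^b-1)$. Its
distribution is invariant under multiplication by Pauli strings, so cross
terms average to zero. For unit vectors $A,A'$ we get
\begin{equation}
\mathbb E\,\langle WAW^\dagger,A'\rangle^2
=\sum_{P,Q}A_P^2\,(A'_Q)^2\,\Pr[WPW^\dagger=\pm Q]\le\frac1{4^b-1}.
\label{twirl}
\end{equation}
For an operation on the whole chain, $b$ may be replaced by $k$.

Let $\Pi_i$ be the orthogonal projector, of rank $e_0$, onto the span of the
sources of run $i$ propagated to the output. Put $H=\sum_i\Pi_i$, so that
$\tr H=3^ke_0$. For $i\ne i'$, the trace $\tr(\Pi_i\Pi_{i'})$ is a sum of
$e_0^2$ squared inner products. We bound them by applying Eq.~(\ref{twirl}) to
one random operation between the two runs, with all the others fixed. If
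$|i-i'|\ge k^4$, we choose one on the whole chain. Thus
\begin{equation}
\mathbb E\,\tr H^2\le3^ke_0\Big(1+\frac{2k^4e_0}{4^b-1}
+\frac{3^ke_0}{4^k-1}\Big)=(1+o(1))\,3^ke_0 .
\end{equation}
Fix Clifford operations for which $\tr H^2$ is at most its mean. The rank of
the derivative of the whole circuit is then
\[
e_1=\operatorname{rank}H\ge\frac{(\tr H)^2}{\tr H^2}
\ge(1-o(1))\,\frac{\kappa kT}2 .
\]

Keep $e_1$ independent parameters $\tau$, so that the circuit $C(\tau)$ embeds a
small ball into $U(2^k)$. Choose a point $\tau_0$ of the ball at which the map
$\tau\mapsto C(\tau)|\mathbf 0\rangle$ has maximal rank. By the constant rank
theorem, its level set through $\tau_0$ is locally a manifold $\mathcal M$ of
dimension $e\ge e_1-2^{k+1}=(1-o(1))e_1$. Append a fixed circuit $V$ that maps
$C(\tau_0)|\mathbf 0\rangle$ to $|\mathbf 0\rangle$. Its depth is $2^k$ times a
polynomial in $k$, which is $o(T)$. All $VC(\tau)$ with $\tau\in\mathcal M$ fix
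$|\mathbf 0\rangle$, so [P4] applies to them. By [P1], the $e$-dimensional
manifold
\begin{equation}
\Omega=\{C(\tau_0)^{-1}C(\tau):\tau\in\mathcal M\}\qquad\text{has}\qquad
\rho(\Omega)\le(1+o(1))\frac{kT}2\le\Big(\frac1\kappa+\frac\varepsilon2\Big)e
\label{dense}
\end{equation}
for large $k$. It contains the identity, and it lies in $SU(2^k)$ because the
sources are traceless. We now fix $k$.

For $D\ge2^k$, pad $\Omega$ to a subset of $SU(D)$, and let
$E\subseteq\mathfrak{su}(D)$ be its tangent space at the identity. We claim that
at most $D^2/e+e$ unitary conjugates of $E$ span $\mathfrak{su}(D)$. This is an
instance of the stationarity argument of Blomenhofer and
Casarotti~\cite{bc}, which we include for completeness.

Let $E_0,E_1,\ldots$ be independent Haar-random conjugates of $E$. By
analyticity, the sum of any $j$ of them has almost surely a fixed dimension
$s_j$. The numbers
\[
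a_j=\dim\big(E_0\cap(E_1+\cdots+E_j)\big)=e+s_j-s_{j+1}
\]
are nondecreasing, with $a_0=0$. Suppose that $0<a_j=a_{j+1}$. Then, almost
surely, the space $\Phi=E_0\cap\sum_{i\in I}E_i$ is the same for all sets $I$ of
$j$ positive integers. Indeed, two such sets that differ in one element give
the same intersection as their union. Consequently
\[
\Phi=E_0\cap(E_{j+1}+\cdots+E_{2j})\subseteq E_1+\cdots+E_j .
\]
The nonzero space on the left is independent of the space on the right, and its
distribution is invariant under conjugation. So the right side contains almost
all, and by continuity all, conjugates of $\Phi$. The adjoint representation is
irreducible, and therefore $s_j=D^2-1$.

Let $j_0$ be the first index with $a_{j_0}>0$. Then $j_0e=s_{j_0}<D^2$. From
$j_0$ on, $a_j$ increases strictly until the sum is all of $\mathfrak{su}(D)$.
Since $a_j\le e$, this takes fewer than $e$ further steps, which proves the
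claim.

Multiplication of the corresponding conjugates of $\Omega$ is a submersion at
the identity. Its image thus contains a neighborhood $\mathcal O$ of the
identity in $SU(D)$. By [P1] and Eq.~(\ref{dense}),
$\rho(\mathcal O)\le(1/\kappa+\varepsilon/2)(D^2+e^2)$. For large $D$ this gives
[S1], and the proof of [T1] is complete.

\medskip

We note three consequences. First, the \gate{cnot} network needs asymptotically
no more adjustable angles than that of Ref.~\cite{ss}. Write each \gate{cnot} as
a controlled-$\sigma_z$ gate and each one-qubit gate in $zxz$ Euler form. The
last rotation of each form commutes through the following two-qubit gate. A
network with $s$ two-qubit gates is left with $4s+3N$ angles, up to a global
phase, and here this is $(1+o(1))2^N$.

Second, a uniformly controlled rotation with $N-1$ controls needs only
$(1/4+o(1))2^{N-1}$ nearest-neighbor \gate{cnot} gates, since
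$\rho(\mathcal Z)\le1/4$. The standard circuit uses $2^{N-1}$ with arbitrary
coupling~\cite{mott}.

Third, the oracles of the Deutsch--Jozsa and Grover algorithms can go below the
scale $2^N/N$. For every fixed $q$, one ancilla-free network on a chain, of
depth $o(2^N/N)$, realizes all $U_{\vec\theta}$ whose phases are multiples of
$2\pi/q$. To see this, fix $j$. The first $j$ multiplexors in the decomposition of
$U_{\vec\theta}$ have entries in $\mathcal Z^{(2^jq)}$, so by Eq.~(\ref{coarse})
they have depth $o(2^N/N)$. The remaining ones have total depth $O(2^{N-j}/N)$,
and $j$ is arbitrary.

Our results are asymptotic. We have not estimated the $o(1)$ terms, and we
expect the construction to improve on $2^N-2$ gates only for extremely large
$N$. The settings are no longer given by a Hadamard transformation of
$\vec\theta$, and we claim neither an efficient way to compute them nor a better
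tolerance to errors in the angles. It remains open at which $N$ the count
$2^N-2$ can first be beaten for all $\vec\theta$.

\end{document}
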